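\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\Gp}{{}^pG}
\newcommand{\whG}{\widehat G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ccon}{C_{\mathrm{con}}}
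\newcommand{\Cpath}{C_{\mathrm{path}}}

\title{Spatial preferential attachment models:\\ a criterion for robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which degree-driven spatial preferential attachment networks are robust under vertex percolation. Let the attachment rule $f$ have asymptotic slope $\gamma\in(0,1)$, and let the profile $\varphi$ have decay exponent $\delta>1$. For regularly varying profiles, Jacob and M\"orters, and Gracar and M\"onch, showed that the answer changes at the line
\[
  \delta\Big(\frac1\gamma-1\Big)=1,
\]
leaving the line itself open. We prove that the network is nonrobust if and only if a pair of integral inequalities in one real variable has a solution. This criterion holds on and off the line, in every dimension, and without regular variation. Both phases occur on the line: for $f(k)=\gamma k(1-a/\log k)$ and $\varphi(r)\asymp r^{-\delta}(\log r)^b$, the network is robust exactly when $a\le1+\max\{b,0\}/\delta$.
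\end{abstract}

\section{Introduction}

In the spatial preferential attachment model of Jacob and M\"orters~\cite{JM15}, vertices arrive at uniform positions on a torus, and a newcomer favours vertices that are close and already have many links. Two functions specify the model. The attachment rule $f$ converts indegree into attractiveness, and its asymptotic slope $\gamma$ fixes the power-law exponent $\tau=1+1/\gamma$. The profile $\varphi$ governs long edges and decays with an exponent $\delta>1$. The network is robust if independent deletion of vertices leaves a giant component, however small the retention probability.

For regularly varying profiles, robustness is understood except on one line. Jacob and M\"orters~\cite[Theorem~1]{JM17} proved robustness for $\delta(1/\gamma-1)<1$ and conjectured nonrobustness for $\delta(1/\gamma-1)>1$. Gracar and M\"onch~\cite[Theorem~A]{GM26} recently proved this conjecture. Their argument needs a profile exponent slightly smaller than $\delta$, and its key integral diverges logarithmically when $\delta(1/\gamma-1)=1$.

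Related models do not indicate what happens on this critical line. The age-dependent random connection model~\cite{GGLM19}, whose edges are independent given the vertices, has the same boundary. Gracar, L\"uchtrath and M\"orters~\cite{GLM21}, who found it, remark that they expect no universal answer on the boundary. Without space, the critical slope $\gamma=1/2$ is robust for all concave rules~\cite{DM13}, although logarithmic corrections to the rule affect typical distances there~\cite{DMM17}.

We give a necessary and sufficient condition for robustness (Theorem~A). It covers every pair $(f,\varphi)$ admitted in \cite{GM26}, including those on the critical line, and also profiles that are not regularly varying. Whenever the network is robust, the giant is unique and obeys a law of large numbers. Theorem~B evaluates the condition. On the line, the network is robust for every profile if
\begin{equation}\label{eq:series}
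  \sum_{k\ge0}\exp\Big(-\gamma\sum_{j<k}\frac1{f(j)}\Big)=\infty .
\end{equation}
If the series converges, both phases occur. For regular corrections to $f$ and $\varphi$ they are separated by an explicit integral test.

Counting two-step connections between hubs does not give the right threshold. A hub is joined to an older hub as soon as any vertex of its cluster attaches to the latter. This enlarges the cluster of the older hub, which in turn makes it easier to join to still older hubs. Our criterion says that this feedback stays bounded.

The proof of nonrobustness follows the plan of \cite{GM26}. From there we take the deterministic short edges and the treatment of common children along a geodesic. The skeleton contraction is due to \cite{GLM21}, and the use of the BK inequality to \cite{JM17}. We replace the power-law kernel by one built from a solution of our inequalities. We also replace the splitting of quick paths by a decomposition into even and odd vertices, which works for arbitrary rules.

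For the converse we realise the feedback inside the graph, by a recursive construction in disjoint regions. Either the recursion stays bounded and solves the inequalities, or old vertices have clusters much larger than their degrees. In the second case a Peierls argument on a hierarchy of cubes produces the giant. A Peierls argument of this kind, also based on Tim\'ar's lemma~\cite{Timar}, was used by Gracar and Lees~\cite{GL26} for a one-dimensional model with deterministic edges.

Section~\ref{sec:model} states the results. Sections~\ref{sec:degree} and~\ref{sec:barriers} contain preliminaries on degrees and on the criterion. Sections~\ref{sec:spatial} and~\ref{sec:paths} exclude percolation when the inequalities are solvable, and Sections~\ref{sec:strong} and~\ref{sec:cells} construct long connections when they are not. Theorem~A is proved in Section~\ref{sec:finite}, and Theorem~B in Section~\ref{sec:tests}.

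\section{Model and results}\label{sec:model}

Let $d\ge1$. The vertices are the points $\x=(x,s)$ of a unit-intensity Poisson process on $\R^d\times(0,1]$, where $x$ is the position and $s$ the birth time. For $\x=(x,s)$ and a younger vertex $\y=(y,s')$, that is $s<s'$, put
\[
  r(\x,\y)=s'\|x-y\|^d,\qquad u(\x,\y)=\log(s'/s).
\]
Each such pair carries an independent mark $V_{\x,\y}$, uniform on $[0,1]$. The pair is an edge, and $\y$ is a \emph{child} of $\x$, if
\begin{equation}\label{eq:rule}
  V_{\x,\y}\le\varphi\Big(\frac{r(\x,\y)}{f(Z_\x(s'-))}\Big),
\end{equation}
where the indegree $Z_\x(s'-)$ counts the children of $\x$ born before $s'$. This defines the graph $G^\infty$. Throughout we assume that
\begin{equation}\label{eq:f}
  f:\N_0\to(0,\infty)\text{ is nondecreasing},\qquad f(k)/k\to\gamma\in(0,1),
\end{equation}
and that $\varphi:[0,\infty)\to(0,1)$ is nonincreasing with
\begin{equation}\label{eq:phi}
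  \int_{\R^d}\varphi(\|z\|^d)\dd z=1,\qquad
  \delta:=\liminf_{r\to\infty}\frac{\log(1/\varphi(r))}{\log r}\in(1,\infty].
\end{equation}
For a regularly varying profile, $-\delta$ is its index.

Let $\Lambda_t$ be the centred cube of volume $t$. Applying \eqref{eq:rule} to the points in $\Lambda_t\times(0,1]$ gives the graph $G[\Lambda_t]$ if we use the Euclidean metric, and the graph $G^t$ if we use the torus metric. Each vertex is retained independently with probability $p$, and $\Gp$ denotes the subgraph of $G$ induced by the retained vertices. We write $\cC_1^t$ and $\cC_2^t$ for the two largest components of $\Gp^t$. Let $\theta(p)$ be the probability that an added retained vertex, with position $0$ and uniform birth time, lies in an infinite component of $\Gp^\infty$. The network is \emph{robust} if $|\cC_1^t|/t$ is bounded away from zero in probability for every $p\in(0,1]$.

The rule enters our criterion through
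\[
  \Phi(k)=\sum_{j=0}^{k-1}\frac1{f(j)},\qquad
  \mu(u)=\min\{k\ge1:\Phi(k)\ge u\},\quad u\ge0 .
\]
The number $\mu(u)$ is the order of the degree of a vertex at logarithmic age $u$. We call a measurable function $R:[0,\infty)\to(0,\infty)$ a \emph{barrier} if $R\ge\mu$ and there is $C_0\in(0,\infty)$ such that, for all $u\ge0$,
\begin{align}
  \int_0^uR(v)R(u-v)\dd v&\le C_0R(u),\label{eq:B1}\\
  \int_0^\infty R(v)\,\varphi\Big(\frac{e^vR(u)}{\mu(u+v)}\Big)\dd v&\le C_0 .\label{eq:B2}
\end{align}

\begin{thmA}
Assume \eqref{eq:f} and \eqref{eq:phi}. The network is robust if and only if no barrier exists. More precisely:
\begin{enumerate}
\item If no barrier exists, then for every $p\in(0,1]$ we have $\theta(p)>0$ and
\[
  |\cC_1^t|=(p\theta(p)+o_\PP(1))\,t,\qquad |\cC_2^t|=o_\PP(t).
\]
\item If a barrier exists, then there is $p_*>0$ such that $|\cC_1^t|=o_\PP(t)$ for all $p<p_*$.
\end{enumerate}
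\end{thmA}

\begin{remark}[Interpretation of the inequalities]
Heuristically, $R(u)$ bounds the number of vertices born $u$ logarithmic time units after a hub and joined to it through younger vertices. The condition $R\ge\mu$ accounts for direct children, and \eqref{eq:B1} for chains of such connections. Now place a younger vertex at the edge of the region these vertices occupy. Then \eqref{eq:B2} says that only boundedly many members of its cluster are expected to attach to the hub.
\end{remark}

To evaluate the criterion on the critical line, we separate off the leading orders and put
\[
  m(u)=e^{-\gamma u}\mu(u),\qquad \ell(u)=e^{\delta u}\varphi(e^u).
\]
For $u>0$, $\mu(u)$ counts the $k\ge0$ with $\Phi(k)<u$. Hence $\gamma\int_0^\infty m(u)\dd u$ equals the series in \eqref{eq:series}. We write $g\asymp h$ if $g/h$ is bounded away from $0$ and $\infty$.

\begin{thmB}
Assume \eqref{eq:f} and \eqref{eq:phi}.
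\begin{enumerate}
\item The network is robust if $\delta(1/\gamma-1)<1$ and nonrobust if $\delta(1/\gamma-1)>1$.
\end{enumerate}
Suppose now that $\delta(1/\gamma-1)=1$.
\begin{enumerate}[resume]
\item If \eqref{eq:series} holds, then the network is robust.
\item If $f(k)\le\gamma k+O(1)$ and $\varphi(r)=O(r^{-\delta})$, then the network is robust if and only if \eqref{eq:series} holds.
\item If $m\asymp m_0$ and $\ell\asymp\ell_0$ at infinity, with $m_0$ and $\ell_0$ regularly varying, then the network is robust if and only if
\begin{equation}\label{eq:test}
  \int_0^\infty m(u)\Big(\int_0^um(v)\ell(v)\dd v\Big)^{\frac1{\delta-1}}\dd u=\infty .
\end{equation}
\end{enumerate}
\end{thmB}

\begin{corC}
Let $\delta(1/\gamma-1)=1$ and $a,b\in\R$. If $f(k)=\gamma k(1-a/\log k)$ for large $k$ and $\varphi(r)\asymp r^{-\delta}(\log r)^b$ for large $r$, then the network is robust if and only if
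\[
  a\le1+\frac{\max\{b,0\}}\delta .
\]
\end{corC}

Below, $c$ and $C$ are positive constants that may change from line to line. We write $B(x,\varrho)$ for a ball, $\omega_d$ for the volume of the unit ball, and $*$ for convolution on $[0,\infty)$ or on $\N_0$. A vertex is said to lie in a subset of $\R^d$ if its position does.

\section{Degree growth and the limit graph}\label{sec:degree}

Let $0<\gamma_-<\gamma<\gamma_+<1$ be arbitrary. For $1\le k\le k'$, the difference $\Phi(k')-\Phi(k)$ lies between $\gamma_+^{-1}\log(k'/k)-C$ and $\gamma_-^{-1}\log(k'/k)+C$. Since $0\le\Phi(\mu(u))-u\le1/f(0)$, it follows that
\begin{equation}\label{eq:mu}
  c\,e^{\gamma_-w}\le\frac{\mu(u+w)}{\mu(u)}\le Ce^{\gamma_+w},\qquad u,w\ge0 .
\end{equation}
We also have $f(k)\asymp k+1$, and $\varphi(r)\le Cr^{-\eta}$ on $(0,\infty)$ for each $\eta\in(1,\delta)$.

The construction is \emph{monotone}: no edge is lost if we add vertices, decrease marks or decrease distances. This follows by induction over the children of a vertex in order of birth, because the right side of \eqref{eq:rule} is nondecreasing in the indegree.

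By \eqref{eq:phi}, the indegree of a vertex of $G^\infty$, as a function of its logarithmic age, is a pure-birth chain $Z$ with rates $f(k)$. We study it through $\Phi$, as in \cite{DM09}.

\begin{lemma}\label{lem:degree}
\begin{enumerate}
\item For any initial state of $Z$, all moments of $W=1\vee\sup_{u\ge0}f(Z(u))/\mu(u)$ are finite.
\item There is $c_0>0$ with the following property. Build the graph from a vertex $\x=(x,s)$ and the Poisson points $(z,s')$ with $s\|z-x\|^d\le e^{-1}$. Then, with probability at least $3/4$,
\begin{equation}\label{eq:good}
  f(Z_\x(s'-))\ge c_0\,\mu(\log(s'/s))\qquad\text{for all }s'\in(s,1].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Started from $k_0$, the chain hits $k$ at time $T_k=\sum_{j=k_0}^{k-1}E_j/f(j)$, where the $E_j$ are independent standard exponentials. The martingale $X_k=\Phi(k)-\Phi(k_0)-T_k$ is bounded in $L^2$. For $\lambda\ge0$ it satisfies $\EE e^{\lambda X_k}\le\exp(\frac12\lambda^2\sum_jf(j)^{-2})$. By Doob's inequality, $\xi=\sup_kX_k$ has all exponential moments, and $\xi'=\sup_k(-X_k)$ is finite almost surely. From $\Phi(Z(u))\le u+\Phi(k_0)+\xi$ and \eqref{eq:mu} we get $Z(u)\le Ce^\xi\mu(u)$. This proves (i).

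Now let $k_0=0$. Then $\Phi(Z(u)+1)\ge u-\xi'$, so $f(Z(u))\ge ce^{-\xi'}\mu(u)$. Put $\Psi(r)=\omega_d\int_0^r\varphi$, so that $1-\Psi(r)\le Cr^{1-\eta}$ for some $\eta>1$. At logarithmic age $u$, the indegree in (ii) jumps from $k$ at rate $f(k)\Psi(e^{u-1}/f(k))$. It can therefore be realised as $Z(\zeta(u))$, where $\zeta(0)=0$ and $\zeta'(u)=\Psi\big(e^{u-1}/f(Z(\zeta(u)))\big)$. As $\zeta(u)\le u$,
\[
  u-\zeta(u)\le\int_0^\infty\Big(1-\Psi\Big(\frac{e^{v-1}}{W\mu(v)}\Big)\Big)\dd v<\infty .
\]
Hence $\inf_uf(Z(\zeta(u)))/\mu(u)$ is almost surely positive, and its law does not depend on $\x$. Since $\mu$ is left-continuous, (ii) follows.
\end{proof}

For regularly varying profiles the next lemma is due to Jacob and M\"orters~\cite{JM15,JM17}. We include a proof under our weaker assumption. Let $\theta_N(p)$ be defined like $\theta(p)$, with ``more than $N$ vertices'' in place of ``infinite''. Let $X_t(N)$ be the number of vertices of $\Gp^t$ in components with more than $N$ vertices.

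\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item Let $B\subset\R^d$ be bounded. The sum of the degrees in $G^\infty$ of the vertices in $B$ has finite mean. With probability tending to one, these vertices have the same neighbours in $G[\Lambda_t]$, $G^t$ and $G^\infty$.
\item $X_t(N)/t\to p\theta_N(p)$ in probability.
\item Almost surely, $\Gp^\infty$ has at most one infinite component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Mecke's formula, a vertex born at time $s$ has expected degree
\[
  \EE Z(\log(1/s))+\int_0^\infty e^{-u}\,\EE f(Z(u))\dd u\le Cs^{-\gamma_+}
\]
in $G^\infty$. On the torus all attachment rates are smaller, so the left side bounds its expected degree in $G^t$. By monotonicity, $G[\Lambda_t]$ is a subgraph of both $G^t$ and $G^\infty$. It increases to $G^\infty$, because each edge relies on finitely many earlier children. Thus the expected number of edges at $B$ that belong to $G^t$ or $G^\infty$ but not to $G[\Lambda_t]$ tends to zero.

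(ii) By (i) and translation invariance, $\EE X_t(N)/t\to p\theta_N(p)$. Pack $\Lambda_t$ with translates of $\Lambda_T$ and build the graph separately in each. This bounds $X_t(N)$ from below by a sum of independent, identically distributed variables, each with mean $(p\theta_N(p)-o(1))T$ as $T\to\infty$. Hence $X_t(N)/t\ge p\theta_N(p)-o_\PP(1)$. Together with the convergence of the mean, this gives (ii).

(iii) This is the argument of Burton and Keane~\cite{BK89}. By ergodicity, the number $\kappa$ of infinite components is almost surely constant. Given a cube $Q$, multiply the marks of all pairs in $Q$ by $\varphi(\operatorname{diam}(Q)^d/f(0))$. The new law is absolutely continuous with respect to the old one. In the new graph the vertices in $Q$ form a clique, no edge is lost, and edges without an endpoint in $Q$ are unchanged.

If $2\le\kappa<\infty$, choose $Q$ that meets all infinite components with positive probability. The modification then leaves exactly one, a contradiction. If $\kappa=\infty$, choose $Q$ that meets three of them with positive probability. Then, with positive probability, the retained vertices of $Q$ form a clique whose removal splits its component into at least three infinite parts. Tile space by translates of $Q$ and contract all such cliques. Their number in $\Lambda_t$ has mean of order $t$. By the counting lemma of \cite{BK89}, it is at most the number of edges leaving a union of tiles that covers $\Lambda_t$. The latter has mean $o(t)$ by (i), a contradiction.
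\end{proof}

\section{Barriers}\label{sec:barriers}

An irregular profile attains its exponent only along a sequence of scales. If $\alpha>\delta(1-\gamma)$, there are $\sigma>0$ and $v_i\to\infty$ such that
\begin{equation}\label{eq:scales}
  e^{\alpha v}\varphi\big(e^{(1-\gamma+\sigma)v}\big)\ge e^{\sigma v}
  \qquad\text{for all }v\in[(1-\sigma)v_i,v_i].
\end{equation}
To see this, take $r_i\to\infty$ with $\varphi(r_i)=r_i^{-\delta+o(1)}$. Choose $\sigma$ with $\alpha(1-\sigma)-\delta(1-\gamma+\sigma)>\sigma$, and put $v_i=\log r_i/(1-\gamma+\sigma)$.

\begin{lemma}\label{lem:exponent}
\begin{enumerate}
\item If $\delta(1-\gamma)>\gamma$, then a barrier exists.
\item If $\delta<\infty$, then every barrier satisfies $\int_0^\infty e^{-\delta(1-\gamma)v}R(v)\dd v\le C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $\eta\in(1,\delta)$, $\gamma_+$ and $\alpha$ with $\gamma<\alpha<\eta(1-\gamma_+)$. For large $D$, the function $R(u)=De^{\alpha u}(1+u)^{-2}$ dominates $\mu$ and satisfies \eqref{eq:B1}. The argument of $\varphi$ in \eqref{eq:B2} is at least $ce^{(1-\gamma_+)v}$. So \eqref{eq:B2} holds, even with the majorant $Cr^{-\eta}$ in place of $\varphi$.

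(ii) Suppose not. Then there are $\alpha>\delta(1-\gamma)$ and $0<T_0<T_1$ such that $g(v)=e^{-\alpha v}R(v)$ satisfies $\int_{T_0}^{T_1}g\ge C_0$. By \eqref{eq:B1},
\[
  g(u)\ge\inf\{g(v):u-T_1\le v\le u-T_0\},\qquad u\ge T_1 .
\]
Since $g\ge e^{-\alpha T_1}$ on $[0,T_1]$, the same bound holds everywhere. By \eqref{eq:mu} and \eqref{eq:scales}, the integral in \eqref{eq:B2} then diverges at $u=0$.
\end{proof}

The next lemma lets us replace $\varphi$ by a majorant with good scaling properties.

\begin{lemma}\label{lem:majorant}
Suppose that a barrier exists. Then there are $1<\eta\le A$ and a finite function $\psi\ge\varphi$ on $(0,\infty)$ with
\begin{equation}\label{eq:psi}
  \lambda^{-A}\psi(r)\le\psi(\lambda r)\le\lambda^{-\eta}\psi(r),\qquad r>0,\ \lambda\ge1,
\end{equation}
such that a barrier exists with $\psi$ in place of $\varphi$.
\end{lemma}

\begin{proof}
If $\gamma\le1/2$, then $\delta(1-\gamma)>\gamma$, and the proof of Lemma~\ref{lem:exponent}(i) gives the claim with $\psi(r)=Cr^{-\eta}$. So let $\gamma>\gamma_->1/2$. For a barrier $R$ write
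\[
  I_R(r,u)=\int_0^\infty R(v)\varphi\Big(\frac{re^v}{\mu(u+v)}\Big)\dd v .
\]

We first regularise the barrier. Put $\rho(u)=\inf\{r\ge\mu(u):I_R(r,u)\le C_0\}$, so that $\mu\le\rho\le R$. If $\mu(u'+v)\le\lambda\mu(u+v)$ for all $v\ge0$, then $\rho(u')\le\lambda\rho(u)$. Hence $\rho$ is nondecreasing and satisfies \eqref{eq:mu}. Let
\[
  R_1=2\sum_{n\ge1}n^{-2}C_0^{1-n}\rho^{*n}.
\]
By \eqref{eq:B1} we have $2\rho\le R_1\le4R$, and so $I_{R_1}(R_1(u),u)\le4C_0$. Since $\sum_{i+j=n}i^{-2}j^{-2}\le Cn^{-2}$, also $R_1*R_1\le CR_1$. Thus $R_1$ is a barrier.

Each $\rho^{*n}$ is nondecreasing and inherits the lower bound in \eqref{eq:mu} from $\rho$, with the same constant. For $w\le1$ and $n\ge2$,
\[
  \rho^{*n}(u+w)\le C\rho^{*n}(u)+\rho(1)\int_u^{u+w}\rho^{*(n-1)} .
\]
Summing over $n$ and applying Gronwall's lemma gives $R_1(u+1)\le CR_1(u)$. Renaming $R_1$ as $R$, we have for some $\beta\ge1$
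\[
  ce^{\gamma_-w}\le R(u+w)/R(u)\le Ce^{\beta w},\qquad u,w\ge0 .
\]

Next fix $u$ and let $g(v)=e^v/\mu(u+v)$. By \eqref{eq:mu}, the ratio $g(v+w)/g(v)$ lies between $ce^{(1-\gamma_+)w}$ and $Ce^{(1-\gamma_-)w}$. Shifting the variable of integration by $w\ge0$ gives
\begin{align*}
  I_R(Ce^{(1-\gamma_-)w}r,u)&\le\int_0^\infty R(v)\varphi(rg(v+w))\dd v\le Ce^{-\gamma_-w}I_R(r,u),\\
  I_R(Ce^{-(1-\gamma_+)w}r,u)&\le\int_0^wR+\int_0^\infty R(v+w)\varphi(rg(v))\dd v\le Ce^{\beta w}(1+I_R(r,u)).
\end{align*}
Put $\eta'=\gamma_-/(1-\gamma_-)>1$ and $A'=\beta/(1-\gamma_+)$. Uniformly in $u$, we have shown that $I_R(\lambda R(u),u)$ is at most $C\lambda^{-\eta'}$ for $\lambda\ge1$ and at most $C\lambda^{-A'}$ for $\lambda\le1$.

Finally choose $1<\eta<\eta'$ and $A>\max\{A',\eta\}$, and set
\[
  \psi(r)=A\int_0^\infty\min\{\lambda^\eta,\lambda^A\}\,\varphi(\lambda r)\,\frac{\mathrm d\lambda}\lambda .
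\]
A change of variables gives \eqref{eq:psi}, and the range $\lambda\le1$ shows that $\psi\ge\varphi$. By Fubini's theorem and the bounds on $I_R(\lambda R(u),u)$, inequality \eqref{eq:B2} holds for $\psi$. In particular $\psi$ is finite.
\end{proof}

\section{Spatial calculus}\label{sec:spatial}

In this section and the next we assume that a barrier exists. Take $\psi$ from Lemma~\ref{lem:majorant} and a barrier $R$ for $\psi$, and choose $\gamma_\pm$ with $\eta\gamma_->\gamma_+$. Define
\[
  \Theta(r,u)=\psi\Big(\frac r{\mu(u)}\Big)+\int_0^\infty R(v)\,\psi\Big(\frac{re^v}{\mu(u+v)}\Big)\dd v,
\]
and put $K=1\wedge\Theta$ and $\nu(u)=\omega_d\int_0^\infty K(r,u)\dd r$. For a pair of vertices, in either order, $\Theta(\x,\y)$ and $K(\x,\y)$ denote the values at $(r(\x,\y),u(\x,\y))$. The pair is \emph{short} if $K(\x,\y)=1$.

As a function of $r$, $\Theta$ satisfies \eqref{eq:psi}. Since $\Theta(R(u),u)\le\psi(1)+C_0$ and $\eta>1$, we get $\nu\le CR$. From \eqref{eq:mu} and \eqref{eq:psi} we obtain
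\begin{equation}\label{eq:shift}
  \nu(u+v)\le Ce^{\gamma_+u}\nu(v),\qquad \Theta(r,0)\le Ce^{-\eta\gamma_-u}\Theta(r,u).
\end{equation}
Moreover, \eqref{eq:B1} gives
\begin{equation}\label{eq:renewal}
  \int_0^\infty R(v)\Theta(re^v,u+v)\dd v
  =\int_0^\infty(R+R*R)(v)\,\psi\Big(\frac{re^v}{\mu(u+v)}\Big)\dd v\le C\,\Theta(r,u).
\end{equation}
For fixed $\x$, the integral of $K(\x,\y)$ over younger $\y$ with $u(\x,\y)\in\mathrm du$ is $\nu(u)\dd u$. The integral over all older $\y$ is
\[
  J:=\int_0^\infty e^{-u}\nu(u)\dd u<\infty .
\]

\begin{lemma}\label{lem:contraction}
There is $\Ccon\ge1$ such that, for every pair $\x,\y$ that is not short,
\[
  \int_{\z\text{ younger than }\x,\y}K(\x,\z)K(\z,\y)\dd\z\le\Ccon K(\x,\y).
\]
\end{lemma}

\begin{proof}
Let $\x$ be the older vertex, and write $r=r(\x,\y)$, $u=u(\x,\y)$ and $v=u(\y,\z)$. Where $\|z-x\|\ge\|x-y\|/2$, we have $K(\x,\z)\le2^{dA}\Theta(re^v,u+v)$. By \eqref{eq:renewal}, this region contributes at most
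\[
  C\int_0^\infty\nu(v)\Theta(re^v,u+v)\dd v\le C\Theta(r,u).
\]
Elsewhere $\|z-y\|\ge\|x-y\|/2$. By \eqref{eq:shift} and \eqref{eq:renewal}, the contribution there is at most
\[
  C\int_0^\infty\nu(u+v)\Theta(re^v,v)\dd v\le Ce^{\gamma_+u}\Theta(r,0)\le C\Theta(r,u).
\]
Since the pair is not short, $\Theta(r,u)=K(\x,\y)$.
\end{proof}

\section{Induced paths}\label{sec:paths}

Join two vertices in $\whG$ if they are adjacent in $G^\infty$, have a common child in $G^\infty$ (retained or not), or form a short pair. The graph $\whG$ is locally finite by Lemma~\ref{lem:limit}(i) and the integrability of $K$. A path is \emph{induced} if its nonconsecutive vertices are not adjacent. Put
\[
  F(\x_0,\dots,\x_n)=\mathbf 1\{\x_i,\x_j\text{ is not short whenever }|i-j|\ge2\}\prod_{i=1}^nK(\x_{i-1},\x_i).
\]

We use the BK inequality of van den Berg~\cite{vdB} in the following form. Let $E_1,\dots,E_k$ be increasing events for a marked Poisson process on a bounded region. They \emph{occur disjointly} if the configuration has pairwise disjoint subsets belonging to $E_1,\dots,E_k$, respectively. This has probability at most $\prod_i\PP(E_i)$.

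\begin{proposition}\label{prop:path}
There is $\Cpath<\infty$ such that, for $n\ge1$ and points $\x_0,\dots,\x_n$ with distinct birth times added to the vertex set,
\[
  \PP\{(\x_0,\dots,\x_n)\text{ is an induced path in }\whG\}\le\Cpath^n\,F(\x_0,\dots,\x_n).
\]
\end{proposition}

\begin{proof}
We may assume that no nonconsecutive pair is short. Each step $\{\x_{i-1},\x_i\}$ that is not short must be an edge of $G^\infty$ or have a common child $\bc_i$. Fix one of the at most $2^n$ ways to choose between these options. On an induced path, the $\bc_i$ differ from each other and from all $\x_j$. By Mecke's formula we may add them as further prescribed vertices and integrate over them.

Let $\cE$ be the set of required edges, with one pair for each direct step and two pairs for each $\bc_i$. Let $E$ be the event that all pairs in $\cE$ are edges of $G^\infty$, and that nonconsecutive $\x_j$ are neither adjacent in $G^\infty$ nor have a common child. We claim that
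\begin{equation}\label{eq:claim}
  \PP(E)\le C^n\prod_{e\in\cE}K(e).
\end{equation}
Integrating out the $\bc_i$ with Lemma~\ref{lem:contraction} then proves the proposition, since $K=1$ on short steps.

Let $\cY$ be the Poisson process of the remaining vertices, each carrying its marks with $\x_0,\dots,\x_n$. For $\mathcal A\subseteq\cY$, run the attachment to $\x_j$ using only the points of $\mathcal A$, starting from indegree $4$. Let $W_j(\mathcal A)$ be the resulting supremum, defined as in Lemma~\ref{lem:degree}(i). It is increasing in $\mathcal A$. Moreover, $W_j(\cY)$ is stochastically dominated by the variable $W$ for initial state $4$.

Suppose that $E$ occurs, and let $\cD_j$ be the finite set of children of $\x_j$ in $\cY$. The only possible prescribed children of $\x_j$ are $\x_{j-1},\x_{j+1},\bc_j$ and $\bc_{j+1}$. By induction in order of birth, the process run on $\cD_j$ therefore accepts every point of $\cD_j$ and dominates $Z_{\x_j}$. Define $k_j\ge0$ by $2^{k_j}\le W_j(\cD_j)<2^{k_j+1}$. Then:
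\begin{enumerate}[label=(\alph*)]
\item every $e\in\cE$ with older endpoint $\x_j$ satisfies
\[
  V_e\le\varphi\Big(\frac{r(e)}{2^{k_j+1}\mu(u(e))}\Big)\le2^{A(k_j+1)}K(e);
\]
\item the events $\{W_j\ge2^{k_j}\}$ with $j$ even occur disjointly in $\cY$, and so do those with $j$ odd.
\end{enumerate}
Property (b) holds because $\cD_i\cap\cD_j=\varnothing$ for $|i-j|\ge2$.

Now fix $k_0,\dots,k_n$. The event (a) involves only marks between prescribed vertices, so it is independent of (b). Apply the BK inequality to the even and to the odd family on bounded regions increasing to the whole space. By the Cauchy--Schwarz inequality, (b) then has probability at most $\prod_j\PP\{W\ge2^{k_j}\}^{1/2}$. Each $\x_j$ is the older endpoint of at most two pairs in $\cE$. Summing over the $k_j$, we get
\[
  \PP(E)\le\Big(\sum_{k\ge0}4^{A(k+1)}\,\PP\{W\ge2^k\}^{1/2}\Big)^{n+1}\prod_{e\in\cE}K(e).
\]
The series converges by Lemma~\ref{lem:degree}(i), which proves \eqref{eq:claim}.
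\end{proof}

\begin{proposition}\label{prop:subcritical}
If a barrier exists, then $\theta(p)=0$ for all $p<p_*:=[\Cpath(4\Ccon+J)]^{-1}$.
\end{proposition}

\begin{proof}
Let $F_n(\x,\y)$ be the integral of $F(\x,\x_1,\dots,\x_{n-1},\y)$ over interior vertices younger than both $\x$ and $\y$. Thus $F_1=K$. For $n\ge2$, $F_n$ vanishes on short pairs, and splitting at the oldest interior vertex $\z$ gives
\[
  F_n(\x,\y)\le\sum_{k=1}^{n-1}\int_{\z\text{ younger than }\x,\y}F_k(\x,\z)F_{n-k}(\z,\y)\dd\z .
\]
By Lemma~\ref{lem:contraction}, $F_n$ is at most $\Ccon^{n-1}K$ times the $(n-1)$st Catalan number. Hence $F_n\le(4\Ccon)^{n-1}K$.

Fix $\x_0=(x,s)$, and consider first sequences $\x_0,\dots,\x_n$ in which $\x_n$ is oldest. Cut them at the vertices that are older than all earlier ones. In each block, the interior vertices are younger than both ends. The integral of $F$ over these sequences is therefore at most
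\[
  \sum_{i=1}^n\binom{n-1}{i-1}(4\Ccon)^{n-i}J^i\le(4\Ccon+J)^n .
\]
For sequences in which $\x_0$ is oldest, cut at the vertices that are older than all later ones. The cut vertices now have increasing birth times, and $J^i$ is replaced by
\[
  \int_{u_1+\dots+u_i\le\log(1/s)}\nu(u_1)\cdots\nu(u_i)\dd u_1\cdots\mathrm du_i\le s^{-1}J^i .
\]
By Proposition~\ref{prop:path}, the expected number of retained induced paths of length $n$ from $\x_0$ of either kind is at most $2s^{-1}(p/p_*)^n$. So, almost surely, every vertex starts only finitely many such paths.

An infinite component of $\Gp^\infty$ would give a geodesic ray in the retained part of $\whG$, and this ray is induced. If the ray has no oldest vertex, infinitely many of its initial segments are of the first kind. Otherwise, the segments starting at its oldest vertex are of the second kind. Both cases are impossible.
\end{proof}

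\section{Strong vertices}\label{sec:strong}

We turn to the converse. Fix $p\in(0,1]$ and $\gamma<\gamma_1<\gamma_2<1$, and take $c_0$ from Lemma~\ref{lem:degree}(ii). Choose $c_1\in(0,1]$ with $2c_1\mu(v)\le c_0\mu(v-1)$ for all $v\ge1$. Choose $c_2>0$ such that, for all large $\varrho$, the annulus with radii $\frac12(c_1\varrho)^{1/d}$ and $(c_1\varrho)^{1/d}$ contains at least $c_2\varrho$ disjoint balls of radius $2$. Put
\[
  \pi=\tfrac12\big(1-e^{-p\omega_d/2}\big)\big(1-e^{-\varphi(1)}\big),\qquad\varepsilon=c_2\pi/2 .
\]
Then let $L=d\log q\ge1$, where the integer $q$ is so large that the packing bound holds for $\varrho\ge\mu(L)$ and
\begin{equation}\label{eq:L}
\begin{gathered}
  \mu(v+L)\le e^{\gamma_2L}\mu(v)\ \text{ for all }v\ge0,\qquad e^{(\gamma_2-1)L}\le2^{-d},\\
  \varepsilon e^{\gamma_2L}\ge e^{\gamma_1L},\qquad\sum_{j\ge1}e^{-\varepsilon\mu(jL)/4}\le\tfrac14 .
\end{gathered}
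\end{equation}

For a finitely supported nonnegative sequence $U$ with $U_0=1$, and for $j\ge1$, let
\[
  \rho_j[U]=\sup\Big\{r>0:\sum_{k\ge0}U_k\,\varphi\Big(\frac{re^{kL}}{\mu((j+k)L)}\Big)\ge\varphi(1)\Big\}.
\]
This is finite, nondecreasing in $U$ and at least $\mu(jL)$. By \eqref{eq:L}, $\rho_{j+1}[U]\le e^{\gamma_2L}\rho_j[U]$. Define sequences $U^n$, $n\ge0$, by $U_0^n=1$, by $U_k^n=0$ for $k>n$, and by
\begin{equation}\label{eq:recursion}
  R_j^n=\min\big\{\rho_j[U^{n-j}],e^{\gamma_2jL}\big\},\qquad
  U_k^n=\varepsilon\sum_{j=1}^kR_j^n\,U_{k-j}^{n-j}\qquad(1\le j,k\le n).
\end{equation}
By induction, $U_k^n$ and $R_j^n$ are nondecreasing in $n$. It follows that
\begin{equation}\label{eq:Rreg}
  R_j^n\ge\mu(jL),\qquad R_{j+1}^n\le e^{\gamma_2L}R_j^n .
\end{equation}

\begin{lemma}\label{lem:dichotomy}
If no barrier exists, then there is $n_*\ge1$ such that $U_k^{n_*+k}\ge e^{\gamma_1kL}$ for all $k\ge0$.
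\end{lemma}

\begin{proof}
Suppose that $R_1^{n_*}=e^{\gamma_2L}$ for some $n_*$. Then $U_k^{n_*+k}\ge\varepsilon e^{\gamma_2L}U_{k-1}^{n_*+k-1}$ for $k\ge1$, and the claim follows from \eqref{eq:L}.

Otherwise $\rho_1[U^n]<e^{\gamma_2L}$ for all $n$, and we construct a barrier. In this case $\rho_j[U^n]<e^{\gamma_2jL}$ for all $j$ and $n$, so $\rho_j[U^n]\le R_j:=\lim_nR_j^n<\infty$. With $R_0=0$, the limit of $U^n$ is $U=\sum_{i\ge0}\varepsilon^iR^{*i}$. By monotone convergence,
\begin{equation}\label{eq:lattice}
  \sum_{k\ge0}U_k\,\varphi\Big(\frac{2R_je^{kL}}{\mu((j+k)L)}\Big)\le1,\qquad j\ge1 .
\end{equation}
The sequence $Y=\sum_{i\ge0}(i+1)^{-2}\varepsilon^iR^{*i}$ satisfies $Y_0=1$, $\varepsilon R/4\le Y\le U$ and $Y*Y\le CY$. In particular $Y_{j-1}\le CY_j$, because $Y_1Y_{j-1}\le(Y*Y)_j$.

Put $\bar R(u)=DY_{\lfloor u/L\rfloor}$ for a constant $D$, and let $j=\lfloor u/L\rfloor$. Then
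\[
  (\bar R*\bar R)(u)\le D^2L\big((Y*Y)_j+(Y*Y)_{j-1}\big)\le CD\bar R(u),
\]
where the second term is absent if $j=0$. With $j'=j\vee1$ and $k=\lfloor v/L\rfloor$, we have $\bar R(u)\ge cDR_{j'}$ and $\mu(u+v)\le C\mu((j'+k)L)$. So, for large $D$, we have $\bar R\ge\mu$ and
\[
  \frac{e^v\bar R(u)}{\mu(u+v)}\ge\frac{2R_{j'}e^{kL}}{\mu((j'+k)L)} .
\]
By \eqref{eq:lattice}, the integral in \eqref{eq:B2} is at most $DL$. Thus $\bar R$ is a barrier.
\end{proof}

We now realise the recursion in the graph. A vertex has \emph{level} $h\in\N_0$ if it is born in $(e^{-hL-1},e^{-hL}]$. For $\x=(x,s)$ of level $h$ and $0\le n\le h$, the \emph{$n$-column} of $\x$ is
\[
  B(x,e^{hL/d})\times(s,e^{-(h-n)L}].
\]
Build the graph from $\x$ and the points of this column. We call $\x$ \emph{$n$-good} if its indegree in this graph satisfies the inequality in \eqref{eq:good} for $s<s'\le e^{-(h-n)L}$. If $\x$ is retained, let $\cD_n(\x)$ be its component in the retained part of this graph. We call $\x$ \emph{$n$-strong} if it is retained and $n$-good, and $\cD_n(\x)$ contains at least $U_k^n$ vertices of level $h-k$ for each $k\le n$.

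Say that $\x$ \emph{attracts} a younger vertex $\w$ if
\[
  V_{\x,\w}\le\varphi\Big(\frac{r(\x,\w)}{c_0\mu(u(\x,\w))}\Big).
\]
Suppose that $\x$ is $n$-good and attracts a vertex $\w$ born by time $e^{-(h-n)L}$. By monotonicity, $\w$ is then a child of $\x$ in every graph built from a set containing $\x$, $\w$ and the points of the column.

\begin{proposition}\label{prop:strong}
Let $0\le n\le h$. A retained vertex of level $h$ added to the vertex set is $n$-strong with probability at least $1/2$. Consequently, for any ball $B$ of radius $2e^{hL/d}$, with probability at least $\frac12(1-e^{-p\omega_d/2})$ there is an $n$-strong vertex of level $h$ whose $n$-column lies in $B\times(0,1]$.
\end{proposition}

\begin{proof}
The second statement follows from the first. Indeed, the concentric ball of half the radius contains a retained vertex of level $h$ with probability at least $1-e^{-p\omega_d/2}$. Given the oldest such vertex, the younger points still form a Poisson process.

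We prove the first statement by induction on $n$. Since $e^{hL}\ge e^{-1}/s$, Lemma~\ref{lem:degree}(ii) shows that $\x=(x,s)$ is $n$-good with probability at least $3/4$. This settles the case $n=0$.

For $1\le j\le n$, put $\varrho_j=(c_1R_j^ne^{(h-j)L})^{1/d}$. By \eqref{eq:L} and \eqref{eq:Rreg}, $\varrho_1\le e^{hL/d}$ and $\varrho_{j+1}\le\varrho_j/2$. The annuli $B(x,\varrho_j)\setminus B(x,\varrho_j/2)$ are therefore disjoint subsets of $B(x,e^{hL/d})$. Pack the $j$th annulus with at least $c_2R_j^n$ disjoint balls of radius $2e^{(h-j)L/d}$.

Consider one of these balls. By the induction hypothesis, with probability at least $\frac12(1-e^{-p\omega_d/2})$ it contains an $(n-j)$-strong vertex $\z$ of level $h-j$ together with its column. If there are several, take the oldest. A vertex $\w\in\cD_{n-j}(\z)$ of level $h-j-k$ satisfies $r(\x,\w)\le c_1R_j^ne^{kL}$ and $u(\x,\w)\ge(j+k)L-1$. By the choice of $c_1$, it is attracted by $\x$ with probability at least
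\[
  \varphi\Big(\frac{R_j^ne^{kL}}{2\mu((j+k)L)}\Big).
\]
The marks $V_{\x,\w}$ have not been used so far. Since $R_j^n/2<\rho_j[U^{n-j}]$, these probabilities add up to at least $\varphi(1)$.

Call the ball \emph{successful} if $\z$ exists and $\x$ attracts a vertex of $\cD_{n-j}(\z)$. We have shown that this has probability at least $\pi$. The events for different balls are independent, since the balls are disjoint. By Chernoff's bound, the $j$th annulus contains fewer than $\varepsilon R_j^n$ successful balls with probability at most $e^{-\varepsilon R_j^n/4}$. By \eqref{eq:L} and \eqref{eq:Rreg}, these bounds add up to at most $1/4$.

So, with probability at least $1/2$, the vertex $\x$ is $n$-good and the $j$th annulus has at least $\varepsilon R_j^n$ successful balls for every $j$. The columns of the vertices $\z$ lie in the $n$-column of $\x$. By monotonicity, $\cD_n(\x)$ contains the sets $\cD_{n-j}(\z)$ of all successful balls, and these sets are disjoint. By \eqref{eq:recursion}, it contains at least $U_k^n$ vertices of level $h-k$.
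\end{proof}

\section{The hierarchy of cells}\label{sec:cells}

We use the following result of Tim\'ar~\cite[Lemma~1]{Timar}. Let $\Pi$ be a minimal set of edges separating two vertices of a graph, and fix a family of cycles that generates the cycle space. Then, for every partition of $\Pi$ into two nonempty sets, some cycle of the family meets both.

\begin{proposition}\label{prop:order}
Suppose that no barrier exists, and let $p\in(0,1]$ and $\xi>0$. There is $D_0\ge1$, and for every $N\in\N$ there is $D_1<\infty$, such that the following holds for all large $t$ and all $x,x'\in\Lambda_t$ with $\|x-x'\|\ge D_1$. With probability at least $1-\xi$, a component of $\Gp[\Lambda_t]$ with more than $N$ vertices meets both $B(x,D_0)$ and $B(x',D_0)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exponent}(i), $\delta(1-\gamma)\le\gamma<\gamma_1$. By \eqref{eq:scales} and Lemma~\ref{lem:dichotomy}, there are $\sigma>0$ and arbitrarily large $k$ such that, with $n=n_*+k$,
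\begin{equation}\label{eq:many}
  U_k^n\,\varphi\big(e^{(1-\gamma+\sigma)kL}\big)\ge e^{\sigma kL}.
\end{equation}
We take such a $k$ large. Constants below may depend on $p$ and $L$, but not on $k$ or $t$.

Write $t=\lambda e^{HL}$ with $H\in\N$ and $n^2\le\lambda<n^2e^L$. For $n\le h\le H$, divide $\Lambda_t$ into $q^{d(H-h)}$ cubes of volume $\lambda e^{hL}$, the \emph{cells} of level $h$. Join each cell of level $h<H$ by a vertical edge to the cell of level $h+1$ containing it. Join two cells of the same level by a horizontal edge if they share a face. This \emph{cell graph} has bounded degree.

A \emph{hub} of a cell $Q$ of level $h$ is an $n$-strong vertex of level $h$ whose $n$-column lies in $Q\times(0,1]$. An edge $\{Q,Q'\}$ is \emph{open} if both cells have a hub and the following holds for any two hubs $\x,\z$ of these cells with $\x$ older. If $\z$ has level $h$, then $\x$ attracts a vertex of $\cD_n(\z)$ of level $h-k$. Since $\x$ has level at most $h+1$ and $k\le n-1$, this vertex is a child of $\x$ in $G[\Lambda_t]$. Hence all hubs along an open path lie in one component of $\Gp[\Lambda_t]$.

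We estimate the probability that an edge is closed. A cell of level $h$ contains at least $cn^2$ disjoint balls of radius $2e^{hL/d}$. By Proposition~\ref{prop:strong}, it has no hub with probability at most $e^{-cn^2}$. For $\x,\z$ as above and $\w\in\cD_n(\z)$ of level $h-k$, we have $r(\x,\w)\le Cn^2e^{kL}$ and $u(\x,\w)\ge kL-1$. For large $k$, this gives
\[
  \frac{r(\x,\w)}{c_0\mu(u(\x,\w))}\le e^{(1-\gamma+\sigma)kL}.
\]
The set $\cD_n(\z)$ does not depend on the marks $V_{\x,\cdot}$. By \eqref{eq:many}, the probability that $\z$ is $n$-strong and $\x$ attracts no such $\w$ is at most $\exp(-e^{\sigma kL})$. The expected number of pairs of vertices of the relevant levels in $Q\cup Q'$ is at most $Cn^4$. By Mecke's formula, an edge is thus closed with probability at most $e^{-cn^2}$.

The state of an edge $\{Q,Q'\}$ with lower level $h$ depends only on the points in
\[
  (Q\cup Q')\times(e^{-(h+1)L-1},e^{-(h-n)L}]
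\]
and their marks. We can colour the edges with at most $Cn$ colours so that these regions are disjoint within each colour. For this, record $h$ modulo $n+2$ and use boundedly many colours on each level. Considering the most frequent colour in a set $\Pi$ of edges, we obtain
\begin{equation}\label{eq:closed}
  \PP\{\text{all edges of }\Pi\text{ are closed}\}\le e^{-cn|\Pi|}.
\end{equation}

Each horizontal edge forms a triangle or a square with the cells above its ends. These \emph{basic cycles} generate the cycle space. Indeed, by adding them we can remove horizontal edges level by level from the bottom, and the vertical edges form a tree. Call two edges neighbours if they lie on a common basic cycle. Each edge has at most $\Delta$ neighbours, for a constant $\Delta$, and the lower levels of neighbours differ by at most one.

Let $Q$ and $Q'$ be the cells of level $n$ containing $x$ and $x'$. If no open path joins them, there is a minimal separating set $\Pi$ consisting of closed edges. By Tim\'ar's lemma, $\Pi$ is connected under the neighbour relation. It contains a horizontal edge of level $n$, since the cells of this level form a connected graph. It also contains a vertical edge above $Q$ or $Q'$. If $|\Pi|=j$, this vertical edge has lower level less than $n+j$, so there are at most $2j\Delta^{2j}$ possible sets $\Pi$. By \eqref{eq:closed}, an open path exists except with probability
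\[
  \sum_{j\ge1}2j\Delta^{2j}e^{-cnj},
\]
which is at most $\xi$ for large $k$.

Fix such a $k$, and let $D_0=\sqrt d\,(n^2e^{(n+1)L})^{1/d}$, which bounds the diameter of the cells of level $n$. A path with fewer than $N$ edges starting at level $n$ moves a distance bounded in terms of $n$ and $N$. So, for large $D_1$, the open path visits more than $N$ cells, and each of them contributes a different hub.
\end{proof}

\section{From the limit to finite graphs}\label{sec:finite}

\begin{proof}[Proof of Theorem A]
Suppose that a barrier exists and $p<p_*$. Then $\theta_N(p)\downarrow0$ by Proposition~\ref{prop:subcritical}. Since $|\cC_1^t|\le X_t(N)+N$, item (ii) follows from Lemma~\ref{lem:limit}(ii).

Now suppose that no barrier exists, and fix $p\in(0,1]$ and $\xi\in(0,1)$. By Proposition~\ref{prop:order} and monotonicity, for every $N$ the ball $B(0,D_0)$ meets a component of $\Gp^\infty$ with more than $N$ vertices with probability at least $1-\xi$. Letting $N\to\infty$ shows that $\theta(p)>0$.

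To identify the giant we count disconnected pairs, following van der Hofstad~\cite{vdH}. Call a component \emph{large} if it has more than $N$ vertices. Let $\beta_N$ be the probability that $B(0,D_0)$ meets two large components of $\Gp^\infty$. By Lemma~\ref{lem:limit}(iii), $\beta_N\to0$ as $N\to\infty$. By Lemma~\ref{lem:limit}(i), a torus ball of radius $D_0$ meets two large components of $\Gp^t$ with probability at most $\beta_N+o(1)$.

Let $P_t(N)$ be the number of ordered pairs of vertices in different large components of $\Gp^t$. Take $x,x'\in\Lambda_t$ with $\|x-x'\|\ge D_1$. If such a pair lies in $B(x,1)\times B(x',1)$, then either the event in Proposition~\ref{prop:order} fails, or one of $B(x,D_0)$ and $B(x',D_0)$ meets two large components. This has probability at most $\xi+2\beta_N+o(1)$. The number of vertices in a unit ball has bounded fourth moment. Applying the Cauchy--Schwarz inequality and integrating over $x$ and $x'$, we get
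\[
  \limsup_{t\to\infty}t^{-2}\,\EE P_t(N)\le C(\xi+2\beta_N)^{1/2},
\]
where $C$ depends only on $d$. As $\xi$ was arbitrary, the left side tends to zero as $N\to\infty$. Finally,
\[
  X_t(N)\big(X_t(N)-|\cC_1^t|\big)\le P_t(N),\qquad|\cC_1^t|+|\cC_2^t|\le X_t(N)+2N .
\]
By Lemma~\ref{lem:limit}(ii), $X_t(N)/t\to p\theta_N(p)$, and $\theta_N(p)\downarrow\theta(p)>0$. Item (i) follows by letting first $t$ and then $N$ tend to infinity.
\end{proof}

\section{Integral tests}\label{sec:tests}

\begin{proof}[Proof of Theorem B]
By Theorem~A, we have to decide whether a barrier exists. If $\delta(1-\gamma)>\gamma$, one exists by Lemma~\ref{lem:exponent}(i). If $\delta(1-\gamma)<\gamma$, or if equality holds and $\int m=\infty$, then $\int_0^\infty e^{-\delta(1-\gamma)v}\mu(v)\dd v=\infty$. By Lemma~\ref{lem:exponent}(ii), no barrier exists. This proves (i) and (ii).

For (iii) and (iv) we may assume that $\int m<\infty$, since otherwise the network is robust and both \eqref{eq:series} and \eqref{eq:test} hold. Write $R(u)=e^{\gamma u}M(u)$. Since $\delta(1-\gamma)=\gamma$, the function $R$ is a barrier exactly when $M\ge m$, $M*M\le CM$ and
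\begin{equation}\label{eq:M}
  \int_0^\infty M(v)\,m(u+v)^\delta\,\ell(w_{u,v})\dd v\le CM(u)^\delta,
  \qquad w_{u,v}=\log\frac{e^{(1-\gamma)v}M(u)}{m(u+v)} .
\end{equation}
By Lemma~\ref{lem:exponent}(ii), any such $M$ is integrable. Conversely, if $M$ is integrable and $M(v)\le CM(u)$ for $u/2\le v\le u$, then $M*M\le CM$.

(iii) The bound on $f$ gives $\Phi(k')-\Phi(k)\ge\gamma^{-1}\log(k'/k)-C$ for $1\le k\le k'$. Hence $m(u+v)\le Cm(u)$. Put
\[
  M(u)=\frac D{(1+u)^2}\Big(1+\int_0^u(1+v)m(v)\dd v\Big).
\]
Then $M\ge m$ for large $D$, $M$ is integrable by Fubini's theorem, and $M(v)\le4M(u)$ for $u/2\le v\le u$. Since $\ell$ is bounded, the left side of \eqref{eq:M} is at most $Cm(u)^\delta$. So a barrier exists.

(iv) We use the uniform convergence theorem and Karamata's theorem for regularly varying functions~\cite[Section~1.5]{BGT}. Since $m$ is integrable, $m_0$ has index at most $-1$. Thus $m(u+v)\asymp m(u\vee v)\le Cm(u)$.

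Let $M\ge m$ be integrable, and put $\lambda=M(u)/m(u)\ge1$. By \eqref{eq:mu},
\[
  (1-\gamma_+)v-C\le w_{u,v}-\log\lambda\le v .
\]
For $v\ge\log\lambda$, this gives $\ell(w_{u,v})\asymp\ell(v)$. For $v<\log\lambda$, both quantities are at most $C\lambda^\delta$. With either of them, this range contributes at most $C\lambda^\delta m(u)^\delta=CM(u)^\delta$ to the integral in \eqref{eq:M}. Hence \eqref{eq:M} is equivalent to
\begin{equation}\label{eq:hardy}
  m(u)^\delta\int_0^uM\ell+\int_u^\infty M\ell\,m^\delta\le CM(u)^\delta,\qquad u\ge0 .
\end{equation}
Put $S(u)=\int_0^um\ell$.

Suppose that a barrier exists, and let $T(u)=\int_0^uM\ell$. By \eqref{eq:hardy}, $M\ge c\,m\,T^{1/\delta}$. So $T'\ge c\,m\ell\,T^{1/\delta}$ almost everywhere, and integration gives $T^{1-1/\delta}\ge cS$. Therefore $M\ge c\,m\,S^{1/(\delta-1)}$. As $M$ is integrable, the integral in \eqref{eq:test} converges.

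Conversely, suppose that this integral converges, and let $M=m(1+S)^{1/(\delta-1)}$. This function is integrable and comparable to a regularly varying function, whose index must be at most $-1$. In particular $M*M\le CM$. The first term in \eqref{eq:hardy} is at most
\[
  m(u)^\delta(1+S(u))^{1/(\delta-1)}S(u)\le M(u)^\delta .
\]
For the second, regular variation gives $(1+v)m(v)\ell(v)\le C(1+S(v))$. Hence $\ell(v)m(v)^\delta\le CM(v)^{\delta-1}/(1+v)$, and by Karamata's theorem
\[
  \int_u^\infty M\ell\,m^\delta\le C\int_u^\infty\frac{M(v)^\delta}{1+v}\dd v\le CM(u)^\delta .
\]
So a barrier exists.
\end{proof}

\begin{proof}[Proof of Corollary C]
Here $\gamma\Phi(k)=\log k+a\log\log k+O(1)$, so $m(u)\asymp u^{-a}$ and $\ell(u)\asymp u^b$. If $a\le1$, then \eqref{eq:test} holds. Let $a>1$. For $b\le a-1$, the function $S$ grows at most logarithmically, and \eqref{eq:test} fails. For $b>a-1$ we have $S(u)\asymp u^{1-a+b}$. Then \eqref{eq:test} holds exactly when $(1-a+b)/(\delta-1)\ge a-1$, that is, when $b\ge\delta(a-1)$.
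\end{proof}

\begin{remark}[Scope]
On the critical line, the explicit tests in Theorem~B(iii) and (iv) need the stated regularity, while Theorem~A does not. As in \cite{JM17,GM26}, integrable profiles with $\delta=1$ are not treated. For these, the children far from a vertex may affect its degree by more than a constant factor, and Lemma~\ref{lem:degree}(ii) can fail.
\end{remark}

\end{document}
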